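\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\ot}{\otimes}
\newcommand{\op}{\mathrm{op}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\HH}{H}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{example}{Example}

\begin{document}

\title[Exact sequences of triangular matrix algebras]
{A short proof of the Hochschild exact sequences of a triangular matrix algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
J.~A. Guccione and J.~J. Guccione obtained two long exact sequences for the
Hochschild cohomology of a triangular matrix algebra $E$, over any commutative
ring and with any coefficients. We deduce both from one lemma on idempotents,
without constructing a resolution of $E$ and without computing any
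differential or homotopy. The same argument gives the homological sequences
and, in corrected form, the multiplicative properties of the first sequence.
\end{abstract}

\maketitle

\section*{Introduction}

Fix a commutative ring $k$, unital $k$-algebras $A$ and $B$, and an
$(A,B)$-bimodule $M$. Put
$E=\bigl(\begin{smallmatrix}A&M\\0&B\end{smallmatrix}\bigr)$ and regard the
units $1_A$ and $1_B$ as idempotents of $E$. An $E$-bimodule $X$ has four
corners $X_{AA}=1_AX1_A$, $X_{AB}=1_AX1_B$, $X_{BA}=1_BX1_A$ and
$X_{BB}=1_BX1_B$. For a $k$-algebra $C$, we write $\Ext_{C,k}$ and
$\Tor^{C,k}$ for the derived functors relative to the $k$-split exact
sequences of $C$-modules. No flatness or finiteness is assumed anywhere.

This note gives a short proof of the following two theorems of \cite{GG}.

\begin{theorem}\label{one}
Every $E$-bimodule $X$ determines an exact sequence, natural in $X$,
\begin{align*}
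0&\to \HH^0(E,X)\xrightarrow{j}\HH^0(A,X_{AA})\oplus\HH^0(B,X_{BB})
 \xrightarrow{\delta}\Ext^0_{A\ot B^{\op},k}(M,X_{AB})\\
&\xrightarrow{\pi}\HH^1(E,X)\xrightarrow{j}\HH^1(A,X_{AA})\oplus\HH^1(B,X_{BB})
 \xrightarrow{\delta}\Ext^1_{A\ot B^{\op},k}(M,X_{AB})\to\cdots.
\end{align*}
\end{theorem}

The projection $E\to B$ makes $B$ into an $E$-bimodule, which we call $B_E$.

\begin{theorem}\label{two}
Every $E$-bimodule $X$ determines an exact sequence, natural in $X$,
\begin{align*}
0&\to\Ext^0_{E\ot B^{\op},k}(B_E,X1_B)\to\HH^0(E,X)\to\HH^0(A,X_{AA})\\
&\to\Ext^1_{E\ot B^{\op},k}(B_E,X1_B)\to\HH^1(E,X)\to\HH^1(A,X_{AA})\to\cdots.
\end{align*}
\end{theorem}

When $X=E$, the terms of the first sequence are graded rings under the Yoneda
product, which on Hochschild cohomology is the cup product. Our proof also
describes the behaviour of the maps with respect to these products.

\begin{theorem}\label{three}
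Take $X=E$ and write $j=(j_A,j_B)$.
\begin{enumerate}
\item Both $j_A$ and $j_B$ are homomorphisms of graded rings.
\item We have $\delta(x,y)=\alpha(x)-\beta(y)$, where $\alpha$ and $\beta$ are
homomorphisms of graded rings.
\item The image of $\pi$ is annihilated by $\ker j_A+\ker j_B$. In particular,
it has square zero, and it is annihilated by all classes of positive degree
when $B=k$.
\end{enumerate}
\end{theorem}

Theorem~\ref{one} goes back to Happel \cite{H} for one-point extensions, and to
Cibils \cite{C} and Michelena and Platzeck \cite{MP} for triangular algebras
over a field; see also \cite{CMRS}. Products were studied in \cite{GMS} and
\cite{GS}, and we claim no priority for Theorem~\ref{three}.

The proofs closest to ours are of two kinds. Those of the first kind
(\cite{C}, \cite{GG}, \cite[Section~4.5]{K}) pass to a smaller complex
computing the cohomology of $E$, cut it into pieces and identify the pieces.
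In \cite{GG} this takes a special resolution of $E$, contracting homotopies
for two of its quotients and three lemmas on complexes of homomorphisms. The
products require an explicit comparison map as well. Proofs of the second
kind follow Green and Solberg \cite{GS} and apply $\Ext$ to the short exact
sequence defined by the multiplication map
\[
(E1_A\ot_A1_AE)\oplus(E1_B\ot_B1_BE)\to E.
\]
The terms are then identified by a change of rings that rests on the vanishing
of certain $\Tor$ groups. See \cite[Theorem~3]{He} for a general statement
with absolute $\Ext$, and \cite[Lemma~4.3]{P} for a relative version in a
setting where $M$ is projective on both sides.

We keep this short exact sequence, which is the first one in \eqref{ses}
below, but we use no induction functors and no $\Tor$ vanishing. Since
$E1_A=A$ and $1_BE=B$, ordinary bar resolutions over the smaller algebras are
already relative projective resolutions of $E$-bimodules. Every term of both
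sequences is then identified by the same map, restriction to a corner
(Lemma~\ref{corner}). That lemma is a relative form of a familiar fact about
idempotents (compare \cite[Theorem~3.2]{APT}), and the first two of our four
bar resolutions occur in \cite{GG} as subcomplexes of the resolution of $E$.
Thus the ingredients are classical. Our contribution is to show that they
suffice in full generality, so that the constructions listed above can be
dropped.

The homological sequences, stated without proof in
\cite[Theorems~$1'$ and~$2'$]{GG}, come out of the same argument.

\begin{theorem}\label{four}
Every $E$-bimodule $X$ determines two exact sequences
\begin{multline*}
\cdots\to\Tor_n^{A\ot B^{\op},k}(M,X_{BA})\to
\HH_n(A,X_{AA})\oplus\HH_n(B,X_{BB})\\
\to\HH_n(E,X)\to\Tor_{n-1}^{A\ot B^{\op},k}(M,X_{BA})\to\cdots
\end{multline*}
and
\begin{multline*}
\cdots\to\HH_n(A,X_{AA})\to\HH_n(E,X)\\
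\to\Tor_n^{E\ot B^{\op},k}(B_E,1_BX)\to\HH_{n-1}(A,X_{AA})\to\cdots,
\end{multline*}
in which the terms of negative degree are zero.
\end{theorem}

\begin{remark}
Theorem~\ref{three} differs in two places from Theorem~3 of the 2001 preprint
\cite{GG}. There, item~(2) has no sign, and item~(3) says that the image of
$\pi$ annihilates all classes of positive degree, for every $B$. The sign is
forced by $\delta(1,1)=\delta j(1)=0$. The stronger form of item~(3) is false,
as the example at the end of this note shows. Neither point affects
Theorems~\ref{one} and~\ref{two}.
\end{remark}

\section*{Proof of the results}

Unadorned tensor products are over $k$. For a $k$-algebra $C$, we write $C^n$
for its $n$-th tensor power and $C^e$ for $C\ot C^{\op}$. A resolution
$P_*\to N$ of a $C$-module is \emph{$k$-split} if the augmented complex is
contractible over $k$. It is a \emph{relative projective resolution} if, in
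addition, each $P_n$ is a direct summand of a module $C\ot V$, with $V$ a
$k$-module. We use the following basic facts (see \cite{Ho} and
\cite[Chapters~IX, X and~XII]{Mc}).

\begin{itemize}
\item[(a)] For any relative projective resolution $P_*\to N$, the cohomology
of $\Hom_C(P_*,Y)$ is $\Ext^*_{C,k}(N,Y)$. Hochschild cohomology is
$\HH^*(C,-)=\Ext^*_{C^e,k}(C,-)$.
\item[(b)] The bar resolution $C^{*+1}\ot N\to N$ is $k$-split and natural
in $N$.
\item[(c)] The functors $\Ext^*_{C,k}(-,Y)$ take a $k$-split short exact
sequence to a long exact sequence, naturally in $Y$.
\end{itemize}

\begin{lemma}\label{corner}
Let $u,v\in E$ be idempotents and put $C=uEu\ot(vEv)^{\op}$. Suppose that an
$E$-bimodule $N$ has a $k$-split resolution by $E$-bimodules of the form
$P_n=Eu\ot V_n\ot vE$, where the $V_n$ are $k$-modules. Then restriction gives
an isomorphism, natural in the $E$-bimodule $X$,
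\[
\Ext^*_{E^e,k}(N,X)\simeq\Ext^*_{C,k}(uNv,uXv).
\]
\end{lemma}

\begin{proof}
Each $P_n$ is a direct summand of $E\ot V_n\ot E$, so $P_*$ computes the left
side. As a complex of $k$-modules, $uP_*v\to uNv$ is a direct summand of
$P_*\to N$, hence is contractible. Since $uP_nv\simeq C\ot V_n$, it computes
the right side. Finally, the restriction map of complexes
\[
\Hom_{E^e}(P_*,X)\to\Hom_C(uP_*v,uXv)
\]
is bijective, because evaluation on the elements $u\ot w\ot v$, for
$w\in V_n$, identifies both terms of degree $n$ with $\Hom_k(V_n,uXv)$.
\end{proof}

\subsection*{Proof of Theorems~\ref{one} and~\ref{two}}

The first row $I=1_AE=A\oplus M$ and the second column $J=E1_B=M\oplus B$ are
two-sided ideals of $E$. They fit into exact sequences of $E$-bimodules
\begin{equation}\label{ses}
0\to M\xrightarrow{\,m\mapsto(m,-m)\,}I\oplus J\xrightarrow{\,+\,}E\to0,
\qquad
0\to I\to E\to B_E\to0,
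\end{equation}
which split over $k$ because $E=I\oplus B$ and $B\subseteq J$.

We let $E$ act on left $A$-modules and on right $B$-modules through the
projections $E\to A$ and $E\to B$. This agrees with the given left actions on
$I$ and $M$, and with the given right actions on $J$, $M$ and $B_E$. Moreover,
\[
A=E1_A\ \text{ as left $E$-modules},\qquad
B=1_BE\ \text{ as right $E$-modules}.
\]
Hence, by (b), the following bar resolutions are $k$-split resolutions by
$E$-bimodules of the form required in Lemma~\ref{corner}:
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|l|c|c|c}
N&\text{resolved as a}&P_n&(u,v)&uNv\\ \hline
I&\text{left $A$-module}&A\ot A^n\ot I&(1_A,1_A)&A\\
J&\text{right $B$-module}&J\ot B^n\ot B&(1_B,1_B)&B\\
M&\text{$A\ot B^{\op}$-module}&A\ot(A^n\ot M\ot B^n)\ot B&(1_A,1_B)&M\\
B_E&\text{$E\ot B^{\op}$-module}&E\ot(E^n\ot B_E\ot B^n)\ot B&(1_E,1_B)&B_E
\end{array}
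\]
The lemma therefore gives
\begin{align*}
\Ext^*_{E^e,k}(I,X)&\simeq\HH^*(A,X_{AA}),\\
\Ext^*_{E^e,k}(J,X)&\simeq\HH^*(B,X_{BB}),\\
\Ext^*_{E^e,k}(M,X)&\simeq\Ext^*_{A\ot B^{\op},k}(M,X_{AB}),\\
\Ext^*_{E^e,k}(B_E,X)&\simeq\Ext^*_{E\ot B^{\op},k}(B_E,X1_B).
\end{align*}
Applying $\Ext^*_{E^e,k}(-,X)$ to the two sequences \eqref{ses} yields the two
theorems.\qed

\subsection*{Proof of Theorem~\ref{three}}

The functors $Y\mapsto Y_{AA}$, $Y_{BB}$, $Y_{AB}$ preserve $k$-split exact
sequences. So they act on relative $\Ext$ classes, viewed as classes of
$k$-split extensions, and they respect Yoneda composition. We denote these
actions by $\xi\mapsto\xi_{AA}$, $\xi_{BB}$, $\xi_{AB}$. The first three
isomorphisms above are given by these actions, since a chain map from $P_*$ to
an extension restricts to a chain map between their corners. Let
$l\colon M\to I$ and $i\colon I\to E$ be the inclusions. Then $i_{AA}=\id_A$
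and $i_{AB}=l_{AB}=\id_M$.

\smallskip\noindent
1) We have $j_A(z)=(z\circ i)_{AA}=z_{AA}$, and likewise $j_B(z)=z_{BB}$.
Hence both maps are ring homomorphisms.

\smallskip\noindent
2) By Lemma~\ref{corner} with $N=X=I$, the ring homomorphism
$\xi\mapsto\xi_{AA}$ from $\Ext^*_{E^e,k}(I,I)$ to $\HH^*(A,A)$ is bijective.
The class in $\Ext^*_{E^e,k}(I,E)$ corresponding to $\xi_{AA}$ is
$i\circ\xi$, so
\[
\delta(\xi_{AA},0)=(i\circ\xi\circ l)_{AB}=\xi_{AB}.
\]
Thus $\alpha=\delta(-,0)$ is a ring homomorphism. The same argument with $J$
applies to $\beta=-\delta(0,-)$, the sign being the one in \eqref{ses}.

\smallskip\noindent
3) The map $\pi$ is natural in $X$ and $i_{AB}=\id_M$. So every class in the
image of $\pi$ has the form $i\circ\eta$, with $\eta\in\HH^*(E,I)$. If
$j_A(z)=0$, then $z\circ i=0$, and therefore $z\circ i\circ\eta=0$. The same
argument with $J$ applies to $\ker j_B$. The last two assertions follow
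because the image of $\pi$ lies in $\ker j_A$, and because $\HH^n(k,k)=0$ for
$n\ge1$.\qed

\subsection*{Proof of Theorem~\ref{four}}

For a right $C$-module $Y$, the groups $\Tor_*^{C,k}(N,Y)$ are the homology of
$Y\ot_CP_*$, where $P_*\to N$ is any relative projective resolution. They
satisfy the analogue of (c), and $\HH_*(C,-)=\Tor_*^{C^e,k}(C,-)$. In the
situation of Lemma~\ref{corner}, the inclusions induce a map of complexes
\[
vXu\ot_CuP_*v\to X\ot_{E^e}P_*.
\]
Both terms of degree $n$ are $vXu\ot V_n$, and the map is the identity on
them. Hence $\Tor_*^{C,k}(uNv,vXu)\simeq\Tor_*^{E^e,k}(N,X)$ for each row of
the table. Now apply $\Tor_*^{E^e,k}(-,X)$ to \eqref{ses}.\qed

\begin{example}
Let $k$ be a field, $A=B=k[t]$ and $M=k[t]\oplus k[t]$. Let $D$ be the
derivation of $E$ that applies $d/dt$ to every entry. Let $D'$ be the
derivation that vanishes on $A$ and $B$ and sends $(p,q)\in M$ to $(p,0)$.
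Since $j$ is restriction to the diagonal corners, the class of $D'$ lies in
$\ker j$, which is the image of $\pi$. Suppose that the cup product of $D$ and
$D'$ is a coboundary, say
\[
D(x)D'(y)=xh(y)-h(xy)+h(x)y\qquad(x,y\in E).
\]
The element $c=t1_E$ is central, with $D(c)=1_E$ and $D'(c)=0$. Subtracting
the equation for $(y,c)$ from the one for $(c,y)$ gives $D'(y)=h(c)y-yh(c)$.
But an inner derivation acts on $M$ as multiplication by a polynomial, and
$D'$ does not. So the image of $\pi$ does not annihilate $\HH^1(E,E)$. Here
$E$ is the tensor product of $k[t]$ with the Kronecker algebra; the use of
tensor products to obtain nonzero cup products already appears in \cite{GS}.
\end{example}

\end{document}
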